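\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\concept}[1]{\textbf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dec}{dec}

\title[PUCs from $\aleph_1$ many reals]{Partitions of $\RR^3$ into unit circles from $\aleph_1$ many reals}
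\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\ZF$ that $\RR^3$ has a partition into unit circles (PUC) whenever the reals of some inner model of $\ZFC+\CH$ are not covered by an $F_\sigma$ null set. Hence there is a PUC in every model of $\ZF$ between $L$ and a Cohen or random extension of $L$. If the inner model is $L[a]$ and $\DC$ holds, the partition can be taken coanalytic. The proof uses a general framework, which also produces Mazurkiewicz sets when the reals of the inner model are non-meager. Whether $\ZF$ alone suffices remains open.
\end{abstract}

\maketitle

\section{Introduction}

Conway and Croft \cite{CC} showed that $\RR^3$ is a disjoint union of circles of radius one. Such a family of circles is called a \concept{PUC}. The proof lists all points of space in a well-ordered sequence and chooses the circles one at a time. Mazurkiewicz had used the same method to obtain a subset of the plane that meets every line in exactly two points, now called a \concept{Mazurkiewicz set}. Two questions drive the work on these objects.

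\begin{question}\label{q:choice}
How much choice does their construction need?
\end{question}

\begin{question}\label{q:def}
How simply can they be defined?
\end{question}

Fatalini \cite{Fat} proved that a PUC does not yield a well-ordering of the reals. She added $\aleph_1$ Cohen reals, forced a PUC $\mathcal P$ over the extension, and showed that $L(\RR,\mathcal P)$ satisfies $\DC$ and has no such well-ordering. A separate argument gave a PUC in the Cohen--Halpern--L\'evy model. She also observed that $V=L$ gives a coanalytic PUC.

We derive the existence of a PUC from a choice principle which does not require any ordering of the continuum. It is enough to have $\aleph_1$ many reals that are not negligible.

\begin{mainthm}[see Theorem \ref{th:PUC}]\label{A}
$(\ZF)$ Let $M$ be an inner model of $\ZFC+\CH$. If $\RR\cap M$ is non-meager, or non-null, or just not contained in an $F_\sigma$ null set, then there is a PUC.
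\end{mainthm}

It follows that \emph{every} model of $\ZF$ between $L$ and a Cohen or random extension of $L$ has a PUC (Corollary \ref{cor:models}). Both consistency results of \cite{Fat} for PUCs are special cases. Over $L$, the second forcing of \cite{Fat} can be omitted, since $L(\RR)$ of the Cohen extension already has a PUC.

On Question \ref{q:def}, the assumption that all reals are constructible can be weakened in the same way.

\begin{mainthm}[see Corollary \ref{cor:coan}]\label{B}
$(\ZF+\DC)$ If for some real $a$ the set $\RR\cap L[a]$ is not contained in an $F_\sigma$ null set, then there is a coanalytic PUC.
\end{mainthm}

So there is a coanalytic PUC after adding any number of Cohen or random reals to $L$. The framework behind these theorems, set up in Section \ref{sec:setup}, is not specific to circles.

\begin{mainthm}[see Theorems \ref{th:maz} and \ref{th:spheres}]\label{C}
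$(\ZF)$ If the reals of some inner model of $\ZFC+\CH$ are non-meager, then there is a Mazurkiewicz set, and for each $n\geq1$ there is a partition of $\RR^{2n+1}$ into unit $n$-spheres. If the inner model is $L[a]$ for a real $a$ and $\DC$ holds, these objects can be taken coanalytic.
\end{mainthm}

We do not decide whether $\ZF$ proves that there is a PUC, nor whether a PUC can be Borel. Our hypotheses fail in Solovay's model. Subsection \ref{sub:borel} gives a geometric statement that would suffice for a Borel PUC.

\subsection{Overview of earlier work}

Szulkin \cite{Sz} found an explicit partition of $\RR^3$ into circles, whose radii are unbounded. Bankston and McGovern \cite{BM} used choice to partition $\RR^{2n+1}$ into congruent $n$-spheres. We refer to \cite{Fat} for more history, including Hamkins' question on Borel PUCs.

Miller obtained a coanalytic Mazurkiewicz set from $V=L$ \cite{Mi89}, by a coding method that Vidny\'anszky later made general \cite{Vi}. Miller also gave a model with a Mazurkiewicz set and no well-ordering of the reals \cite{Mi08}. Beriashvili and Schindler \cite{BS} found such a set in the Cohen--Halpern--L\'evy model. These two choiceless constructions rest on an algebraic lemma of Chad, Knight and Suabedissen \cite{CKS}. For the Borel problem see \cite{Ma} and \cite[Problem 5.1]{Open}.

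\subsection{The method}

The constructions in \cite{Fat} treat, at each stage, the points of an intermediate model. We treat a Borel set of points at each stage. Every point of $\RR^3$ carries a tentative circle, and all these circles are perturbed at once, infinitely many times. A real $w$ says which perturbations to use. Each $w$ resolves the conflicts of a Borel set of points, and a given point is missed only if $w$ lies in a certain $F_\sigma$ null set. So the reals of $M$ take care of all points. Since their perturbations occur at almost disjoint sets of times, they can be combined.

Several ingredients come from elsewhere. Brendle and Khomskii \cite{BK} built mad families from $\aleph_1$ perfect sets coded in $L$ so as to survive in extensions. Our strategies are predictors in the sense of Blass \cite{Bl}. The coding in Section \ref{sec:coan} follows Miller \cite{Mi89}. Lemma \ref{lem:blinds} is a variant of the Venetian blind construction of Chang and Cs\"ornyei \cite{ChC}; see also \cite{HL}. Kakeya-type constructions were used to produce large families of disjoint segments in $\RR^3$ in \cite{La,AKP}.

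\section{Preliminaries}

We call $W\subseteq\RR$ \concept{small} if it is covered by a sequence of closed null sets. Small sets are both meager and null. We call $W$ an \concept{inner $\aleph_1$-set} if it belongs to an inner model of $\ZFC$ in which it has size at most $\aleph_1$. The main example is the set of reals of an inner model of $\ZFC+\CH$.

Statements are proved in $\ZFC$ unless another theory is indicated. In $\ZF$, Borel sets and maps are always given by codes. We use three classical facts about Polish spaces \cite[15.1, 18.18, 18.11]{Ke}.
\begin{enumerate}
\item[(D1)] The image of a Borel set under a Borel injection is Borel.
\item[(D2)] A Borel relation with nonempty compact sections contains the graph of a Borel function.
\item[(D3)] If $R$ is a Borel relation, then $\{x : \text{there is exactly one } y \text{ with } R(x,y)\}$ is coanalytic.
\end{enumerate}
Whenever we choose a new position for an object from a compact set of options, the choice is made in a Borel way by (D2).

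\begin{lemma}\label{lem:shift}
For $d\geq1$ and $r>0$ there is a finite nonempty $\Omega_r\subseteq[0,1]^d$ such that, for every $A\subseteq\RR^d$, the proportion of $\omega\in\Omega_r$ with $\dist(\omega,A)\leq r$ is at most the volume of the $2r$-neighborhood of $A$.
\end{lemma}

\begin{proof}
Cut $[0,1)^d$ into equal cubes of diameter less than $r$ and take one point from each. The cube of every point counted lies in the $2r$-neighborhood of $A$.
\end{proof}

\section{General setup}\label{sec:setup}

Fix a Polish space $X$, a complete separable metric space $(E,d)$, and a continuous map $b\colon E\to X$. The elements of $E$ are called \concept{states}, and $b(e)$ is the \concept{base} of $e$. A \concept{section} is a map $s\colon X\to E$ with $b(s(x))=x$ for all $x$. Fix a Borel section $s_0$, an integer $k\geq1$, and a Borel set $F\subseteq E^{k+1}$ of \concept{conflicts}. Products carry the maximum metric. In the main application, a state with base $x$ is a unit circle through $x$.

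\begin{definition}
A \concept{ranked solution} is a section $s$ with $d(s(x),s_0(x))\leq 1$ for all $x$, together with a map $\rho$ from $X$ to the ordinals, such that
\[
(s(x_0),\dots,s(x_k))\notin F\quad\text{whenever } \rho(x_0)\leq\rho(x_1),\dots,\rho(x_k).
\]
\end{definition}

\begin{definition}
A \concept{$\delta$-move}, or move of size $\delta$, is a Borel map $m\colon E\to E$ that preserves bases and satisfies $d(m(e),e)\leq\delta$ for all $e$. It \concept{$r$-protects} a state $e$ from $K\subseteq E^{k+1}$ if
\[
\dist\bigl(\{m(e)\}\times m[E]^k,\,K\bigr)>r .
\]
A closed set $K$ is \concept{removable} if for all $\delta>0$ and $h\geq1$ there are $r>0$ and a finite nonempty list of $\delta$-moves such that, given any $h$ states, at least one move in the list $r$-protects all of them from $K$. It is \concept{strongly removable} if this holds with ``at least half of the moves'' in place of ``at least one move''.
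\end{definition}

Removability can be checked one state at a time.

\begin{lemma}\label{lem:crit}
Let $K\subseteq E^{k+1}$ be compact, let $K_0$ be its projection to the first coordinate, and let $U\supseteq b[K_0]$ be open. Suppose that for all $e\in K_0$ and $\delta>0$ there is a $\delta$-move $m$ which is the identity on $b^{-1}[U]$ and satisfies $\dist(\{e\}\times m[E]^k,K)>0$. Then $K$ is removable.
\end{lemma}

\begin{proof}
Assume $K\neq\emptyset$, and fix $\delta$ and $h$. Given $e^1,\dots,e^h\in K_0$, choose corresponding moves $m_1,\dots,m_h$ in turn, and put $m=m_h\circ\dots\circ m_1$. The distance from a point of $m[E]$ to $m_i[E]$ is at most the sum of the sizes of the later moves. So if the sizes decrease fast enough, $m$ is a $\delta$-move and $\dist(\{e^i\}\times m[E]^k,K)>0$ for all $i$. By compactness of $K_0^h$, there are $r>0$ and finitely many such moves so that, for each tuple in $K_0^h$, one of them makes all these distances larger than $3r$.

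Decrease $r$ so that the open $2r$-neighborhood of $K_0$ lies in $b^{-1}[U]$. A state outside this neighborhood stays outside under all our moves, so each of them $r$-protects it. A state inside is fixed by our moves and is within $2r$ of a point of $K_0$. Given $h$ states, we therefore use the move chosen for these nearby points of $K_0$.
\end{proof}

The next notion is needed only for the coanalytic results.

\begin{definition}
Let $Q$ be a finite set of continuous maps from $E$ to a Polish space $Y$. We say that $Q$ \concept{carries messages} if for every $\delta>0$ there are $\delta$-moves $c_0,c_1$, a number $\kappa>0$ and a Borel set $A\subseteq Y$ such that, for all $q\in Q$ and $e\in E$,
\[
\dist(e,c_0[E])\leq\kappa\ \Rightarrow\ q(e)\notin A,
\qquad
\dist(e,c_1[E])\leq\kappa\ \Rightarrow\ q(e)\in A .
\]
The empty set carries messages trivially.
\end{definition}

Let $T\subseteq\omega^{<\omega}$ be a tree in which each node $t$ has the successors $t^\frown i$ for $i<N_t$, where $2\leq N_t<\omega$. A \concept{strategy} is an element of the compact space $\mathcal S=\prod_{t\in T}N_t$. Fix a function $j\colon\omega\to\omega$ that takes every value infinitely often.

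\begin{lemma}\label{lem:scheme}
Suppose that $F=\bigcup_{i<\omega}K_i$, where each $K_i$ is removable, and that $Q$ carries messages. Then there are a tree $T$ as above, nonempty sets $G_t(x)\subseteq N_t$ depending in a Borel way on $x\in X$, and Borel maps $\Phi\colon X\times\mathcal S\times2^\omega\to E$ and $\dec\colon Y\to2^\omega$, such that:
\begin{enumerate}
\item $\Phi(x,f,\mu)$ has base $x$ and is within distance $1$ of $s_0(x)$;
\item if $f_0(t)=\dots=f_k(t)\in G_t(x_0)$, then $(\Phi(x_i,f_i,\mu_i))_{i\leq k}\notin K_{j(|t|)}$, for all $x_1,\dots,x_k$ and $\mu_0,\dots,\mu_k$;
\item $\dec(q(\Phi(x,f,\mu)))=\mu$ for all $q\in Q$.
\end{enumerate}
If each $K_i$ is strongly removable, we can also have $|G_t(x)|\geq N_t/2$.
\end{lemma}

\begin{proof}
We build $T$ while listing its nodes $t_0,t_1,\dots$ level by level. Put $\delta_0=1/4$.

At stage $n$, take $\delta_n$-moves $c_{n,0},c_{n,1}$, together with $\kappa_n$ and $A_n$, witnessing that $Q$ carries messages. Apply removability of $K_{j(|t_n|)}$, or strong removability if we have it, with
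\[
\delta_n'=\min(\delta_n,\kappa_n/2),\qquad h_n=2^{n+1}\prod_{i<n}N_{t_i}.
\]
This gives $r_n>0$ and $\delta'_n$-moves $m_{n,i}$ for $i<N_{t_n}$. By doubling the list we may assume $N_{t_n}\geq2$. Put $\delta_{n+1}=\min(\delta'_n,r_n)/8$.

Given $(x,f,\mu)$, define
\[
e_0=s_0(x),\qquad e_n'=c_{n,\mu(n)}(e_n),\qquad e_{n+1}=m_{n,f(t_n)}(e'_n),
\]
and let $\Phi(x,f,\mu)=\lim_n e_n$. The limit is within $1$ of $e_0$, within $\kappa_n$ of $e_n'$, and within $r_n$ of $e_{n+1}$. This gives (1). It also gives (3), if $\dec(y)(n)=1$ means $y\in A_n$.

For fixed $x$, the state $e_n'$ takes at most $h_n$ values as $f$ and $\mu$ vary. Let $G_{t_n}(x)$ be the set of $i$ such that $m_{n,i}$ $r_n$-protects all these values from $K_{j(|t_n|)}$. This set has the required size. It is Borel in $x$, because protection is an open condition on the moved state. Under the hypothesis of (2) for $t=t_n$, the same move is applied to all $k+1$ states at the end of stage $n$. The resulting tuple is at distance more than $r_n$ from $K_{j(|t_n|)}$, so the limit tuple is not in that set.
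\end{proof}

Put $I_\emptyset=[0,1)$, and divide each $I_t$ into $N_t$ equal half-open intervals $I_{t^\frown i}$. Each $w\in[0,1)$ then determines a branch $\hat w$ of $T$.

\begin{definition}
A strategy $f$ \concept{follows} $w$ if $f(\hat w{\restriction} n)=\hat w(n)$ for all but finitely many $n$. The real $w$ \concept{serves} $x$ if for every $i$ there are infinitely many $n$ with $j(n)=i$ and $\hat w(n)\in G_{\hat w\restriction n}(x)$.
\end{definition}

\begin{lemma}\label{lem:serve}
$(\ZF)$ Assume the conclusion of Lemma \ref{lem:scheme}.
\begin{enumerate}
\item For each $x$, the set of $w\in[0,1)$ that do not serve $x$ is meager. If $|G_t(x)|\geq N_t/2$ for all $t$, it is small.
\item From a sequence $(w_i)_{i<\omega}$ in $[0,1)$ one obtains, in a Borel way, a strategy that follows every $w_i$.
\item If $w$ serves $x_0$ and $f_0,\dots,f_k$ all follow $w$, then $(\Phi(x_i,f_i,\mu_i))_{i\leq k}\notin F$.
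\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reals that do not serve $x$ are covered by the closed sets
\[
Z_{i,l}=\bigcap_{n\geq l,\ j(n)=i}\ \bigcup\bigl\{\overline{I_{t^\frown a}} : |t|=n,\ a\in N_t\setminus G_t(x)\bigr\}.
\]
For infinitely many $n$, the set $Z_{i,l}$ misses the interior of a subinterval of every interval of level $n$. So it is nowhere dense. In the second case each of these levels removes at least half of the remaining measure, so $Z_{i,l}$ is null.

(2) Put $f(t)=\hat w_i(|t|)$ for the least $i$ with $w_i\in I_t$, and $f(t)=0$ if there is none. This works because distinct reals eventually lie in different intervals.

(3) Given $i$, take $n$ as in the definition of serving, so large that all the strategies take the value $\hat w(n)$ at $\hat w{\restriction}n$. By Lemma \ref{lem:scheme}(2) the tuple is not in $K_i$.
\end{proof}

\begin{theorem}\label{th:general}
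$(\ZF)$ Suppose that $X,E,b,s_0,F$ are coded in $L$, and let $W$ be an inner $\aleph_1$-set. There is a ranked solution in each of the following cases:
\begin{enumerate}
\item $W$ is non-meager, and in $L$ the set $F$ is a countable union of removable sets;
\item $W$ is not small, and in $L$ the set $F$ is a countable union of strongly removable sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:scheme} in $L$, with $Q=\emptyset$. Its conclusions and the equality $F=\bigcup_iK_i$ are $\Pi^1_2$ statements about Borel codes. So they hold in $V$ by Shoenfield's theorem.

Passing to fractional parts, assume $W\subseteq[0,1)$. Work for a moment in an inner model of $\ZFC$ in which $|W|\leq\aleph_1$. There, list $W$ as $(w_\alpha)_{\alpha<\lambda}$ with $\lambda\leq\omega_1$. By Lemma \ref{lem:serve}(2), choose strategies $f_\alpha$ such that $f_\alpha$ follows $w_\beta$ for all $\beta\leq\alpha$.

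Now work in $V$. By Lemma \ref{lem:serve}(1), every $x\in X$ is served by some $w_\alpha$. Let $\rho(x)$ be the least such $\alpha$, and put $s(x)=\Phi(x,f_{\rho(x)},0)$. If $\rho(x_0)\leq\rho(x_i)$ for all $i\leq k$, then each $f_{\rho(x_i)}$ follows $w_{\rho(x_0)}$, and Lemma \ref{lem:serve}(3) applies.
\end{proof}

\section{Main application: partitions of $\RR^3$ into unit circles}\label{sec:PUC}

Let $X=\RR^3$. A state is now a unit circle parametrized by arc length, $e\colon\RR/2\pi\ZZ\to\RR^3$. Its base is $e(0)$, its image is $C(e)$, and its normal is the unit vector given by the right-hand rule. We use the metric $d(e,\tilde e)=\max_\theta|e(\theta)-\tilde e(\theta)|$, and let $s_0$ consist of translates of one state. Write $E_B$ for the set of states based in $B$. To \concept{turn} a state is to rotate it within its plane about its base. The conflicts are
\[
F=\{(e,\tilde e) : e(0)\neq\tilde e(0),\text{ and }\tilde e(\theta)\in C(e)\text{ for some }\theta\neq0\}.
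\]
We show that $F$ is a countable union of strongly removable sets.

\subsection{A planar lemma}

\begin{lemma}\label{lem:blinds}
Let $B\subseteq\RR^2$ be bounded and let $\delta,\eta,\varepsilon>0$. There is a compact $S\subseteq\RR^2$ of area less than $\varepsilon$ with the following property. Every parametrized unit circle in $\RR^2$ based in $B$ can be turned by an angle at most $\delta$ into a circle $e$ such that $e(\theta)\in S$ whenever $|\sin\theta|\geq\eta$.
\end{lemma}

\begin{proof}
Assume $\eta<1$. Put $H=2/\eta$ and $\lambda=1/(2H)$, and assume $\delta\leq\lambda/4$. Sort the circles into finitely many classes by the direction from the base to the center. It suffices to treat one class. So, after rotating the plane, we assume that this direction makes an angle at most $\lambda/4$ with $(1,0)$. After turning, the angle is at most $\lambda/2$. The points to be covered then lie in $c+\Gamma$, where $c$ is the new center and
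\[
\Gamma=\{(x,y) : x^2+y^2=1,\ |y|\geq\eta/2\}.
\]
All tangents to $\Gamma$ have slope in $[-H,H]$. For each circle, the possible new centers form an arc. We will find a compact set $V$ that meets all these arcs and is such that $S=V+\Gamma$ has area less than $\varepsilon$.

Call $\{(g(y),y):y\in\RR\}$ a \emph{steep graph} if $g$ is $\lambda$-Lipschitz. Each arc of centers extends to a steep graph, and it contains all points of this graph within $\delta/2$ of the original center. For $|m|\leq H$, the function $y-mg(y)$ increases at rate at least $1/2$. This gives:
\begin{itemize}
\item[$(\dagger)$] If a line of slope in $[-H,H]$ passes at vertical distance $h$ from a point $p$ of a steep graph, then it meets the graph at a point within distance $3h$, and within horizontal distance $2\lambda h$, of $p$.
\end{itemize}
By $(\dagger)$ there is a finite union $V_0$ of segments of slope $-H$ which each of our graphs meets within $\delta/4$ of the original center.

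Let $J$ be large, and put $\sigma=2H/J$ and $m_i=-H+i\sigma$. We define finite unions $V_1,\dots,V_J$ of segments, those of $V_i$ having slope $m_i$. Given $V_i$, cut its segments into pieces of horizontal width at most $\tau_i$, a number to be chosen below. Replace a piece lying over $[a,a+l]$ by the segment of slope $m_{i+1}$ that passes through its left endpoint and lies over
\[
[a-2\lambda\sigma l,\ a+l+2\lambda\sigma l].
\]
This defines $V_{i+1}$. By $(\dagger)$, a steep graph that meets $V_i$ at $p$ meets $V_{i+1}$ within $3\sigma\tau_i$ of $p$. The sum of the widths grows by the factor $1+4\lambda\sigma$ at each step, and $(1+4\lambda\sigma)^J\leq\exp(4)$. So the sum of the lengths of the segments of $V_i$ is bounded by a number $D$ that does not depend on $i$, on $J$, or on the numbers $\tau_i$.

Let $\Gamma_i$ be the part of $\Gamma$ where the slope of the tangent is within $\sigma$ of $m_i$. It consists of two arcs of length at most $2\sigma$. Each lies in a strip of slope $m_i$ and width $2\sigma^2$, and meets every line at most twice. By Fubini's theorem, if $I$ is a segment of slope $m_i$ and length $l$, then $I+\Gamma_i$ has area at most $8l\sigma^2$. So the compact set $V_i+\Gamma_i$ has area at most $8D\sigma^2$, and $V_i$ has a neighborhood $U_i$ such that $U_i+\Gamma_i$ has area at most $9D\sigma^2$.

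Choose the $\tau_i$ one after another, so small that $V_J\subseteq U_i$ for all $i$ and $\sum_i3\sigma\tau_i<\delta/4$. Then $V=V_J$ meets every arc of centers. Since $\Gamma=\bigcup_{i\leq J}\Gamma_i$, the area of $V+\Gamma$ is at most $9D(J+1)(2H/J)^2$. This is less than $\varepsilon$ for large $J$.
\end{proof}

\subsection{Separating circles in space}

To use Lemma \ref{lem:blinds} in space, we project along translates of a half-circle. This collapses the half-circle to a point, while it acts as a translation on each plane of a given parallel family.

\begin{proposition}\label{prop:key}
Let $B\subseteq\RR^3$ be a closed ball and let $\delta,\eta,\varepsilon>0$. There are $r>0$ and $\delta$-moves $v,u_1,\dots,u_N$ such that, for every $e\in E_B$, all but at most $\varepsilon N$ indices $i$ satisfy
\[
\dist\bigl(u_i(\tilde e)(\theta),\,C(v(e))\bigr)\geq r
\quad\text{for all }\tilde e\in E_B\text{ and }\theta\in[\eta,2\pi-\eta].
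\]
\end{proposition}

\begin{proof}
We apply finitely many moves to $e$ and to $\tilde e$, keeping these names for the current positions. The move $v$ is the composition of those applied to $e$. Some of the moves applied to $\tilde e$ depend on a parameter from a finite set. The list $u_1,\dots,u_N$ consists of the compositions for all choices of the parameters, which we regard as uniformly random.

The moves applied to $e$, and all constants, will be independent of the parameters. For each given $e$, the $l$-th random step will fail with probability at most $2^{-l}\varepsilon$. If it does not fail, it puts a specified part of $e$ at distance at least some constant $r'>0$ from a specified part of every $\tilde e$ it concerns. We then require the sizes of all later moves to add up to less than $r'/4$, so that distance $r'/2$ survives. We also require all sizes to add up to less than $\delta$. This is possible because each move below can be made as small as we like.

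\smallskip
\textbf{Step 1: the antipode of the base.} Let $\Lambda$ be the part, inside a large cube, of the union of the axis-parallel lines through the points of $\tau\ZZ^3$, where $\tau$ is small. Near $\tilde e(\pi)$, the sphere of radius $2$ about $\tilde e(0)$ is the graph of a $2$-Lipschitz function on a disc of fixed radius in one of the coordinate planes. So for each $\omega\in[0,1]^3$ this sphere meets $\Lambda+\omega$ within $3\tau$ of $\tilde e(\pi)$. A small rotation about the base thus achieves $\tilde e(\pi)\in\Lambda+\omega$.

For small $r_0$, the set $C(e)-\Lambda$ is covered by $O(r_0^{-2})$ balls of radius $r_0$, uniformly in $e$. Its $2r_0$-neighborhood therefore has volume $O(r_0)$. Fix $r_0$ small enough, and take $\omega\in\Omega_{r_0}$ at random. By Lemma \ref{lem:shift}, with the required probability we have $\dist(C(e),\Lambda+\omega)>r_0$. In that case $\tilde e(\theta)$ is at distance at least $r_0/2$ from $C(e)$ whenever $|\theta-\pi|\leq r_0/2$. Fix $\eta'>0$ such that $|\sin\theta|\geq\eta'$ for all other $\theta\in[\eta,2\pi-\eta]$.

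\smallskip
\textbf{Step 2: finitely many normals.} Choose sufficiently dense finite subsets $\mathcal N$ and $\tilde{\mathcal N}$ of the unit sphere, with no vector of one parallel to a vector of the other. By small rotations about the bases, move the normal of $e$ into $\mathcal N$ and that of $\tilde e$ into $\tilde{\mathcal N}$. From now on circles are only turned, so their normals do not change.

\smallskip
\textbf{Step 3: the remaining arcs.} For each $\nu\in\tilde{\mathcal N}$ in turn, do the following. Call $p\cdot\nu$ the \emph{height} of a point $p$.

Suppose $e$ has normal $n\in\mathcal N$. As $e$ is turned, the height of its center varies as a sinusoid of amplitude $a_n=|n\times\nu|>0$. So, for a sufficiently small $\kappa>0$ independent of $e$, a small turn brings this height into $\kappa\ZZ$. Make this move. Since $B$ is bounded, the center now has one of finitely many heights.

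The unit circle with center $0$ and normal $n$ is the union of two half-circles. Each is the image of a continuous map $\gamma\colon[-a_n,a_n]\to\RR^3$ with $\gamma(y)\cdot\nu=y$. Extend $\gamma$ to $\RR$ by two rays parallel to $\nu$, so that this identity persists. There are finitely many pairs $(\gamma,t)$, where $\gamma$ is such a map for some $n\in\mathcal N$ and $t$ is a possible height of the center. We perform one random step for each pair, one after another.

Let $\Pi$ be the plane of height $t$, and define
\[
P\colon\RR^3\to\Pi,\qquad P(p)=p-\gamma(p\cdot\nu-t).
\]
The map $P$ is uniformly continuous. For $c\in\Pi$, it sends the whole curve $c+\gamma$ to the point $c$. On each plane perpendicular to $\nu$ it is a translation. So if $\tilde e$ has normal $\nu$, then $P\circ\tilde e$ is a parametrized unit circle in $\Pi$, and turning $\tilde e$ turns $P\circ\tilde e$ by the same angle.

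Identify $\Pi$ with $\RR^2$ and apply Lemma \ref{lem:blinds} to the bounded set $P[B]-[0,1]^2$. We get a compact $S\subseteq\Pi$, of area as small as we like, such that for each $\omega\in[0,1]^2$ a small turn of every $\tilde e$ with normal $\nu$ achieves
\[
P(\tilde e(\theta))\in S+\omega\quad\text{whenever }|\sin\theta|\geq\eta'.
\]
Choose $S$, and then $r_1>0$, so that the area of the $2r_1$-neighborhood of $S$ is below the failure probability allowed at this step. Take $\omega\in\Omega_{r_1}$ at random and make these turns.

Suppose the center $c$ of $e$ has height $t$, and $\gamma$ comes from the normal of $e$. Apply Lemma \ref{lem:shift} to $c-S$. With the required probability, $\dist(c,S+\omega)>r_1$. By uniform continuity of $P$, the half-circle $c+\gamma[-a_n,a_n]$ of $e$ is then at distance at least some constant $r'>0$ from $\tilde e(\theta)$, for all $\tilde e$ with normal $\nu$ and all $\theta$ with $|\sin\theta|\geq\eta'$. For other $e$, nothing is required at this step.

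\smallskip
For a given $e$, with probability at least $1-\varepsilon$ no step fails. Suppose this happens, and take any $\tilde e$. Step 1 separates $C(e)$ from the points $\tilde e(\theta)$ with $|\theta-\pi|\leq r_0/2$. Step 3, for the normal of $\tilde e$, separates both halves of $C(e)$ from the other points in question. Let $r$ be half the least of the finitely many separation constants.
\end{proof}

\begin{lemma}\label{lem:strong}
$F$ is a countable union of strongly removable sets.
\end{lemma}

\begin{proof}
$F$ is the union of the compact sets
\[
K=\{(e,\tilde e)\in E_{B_0}\times E_{B_1} : \tilde e(\theta)\in C(e)\text{ for some }\theta\in[\eta,2\pi-\eta]\},
\]
where $B_0,B_1$ are disjoint closed rational balls and $\eta>0$ is rational. Increase both radii by some $r_1>0$, so that the resulting balls $B_0^+,B_1^+$ are still disjoint. Given $\delta$ and $h$, apply Proposition \ref{prop:key} with $\varepsilon=1/(2h)$ to a ball containing both. Let $m_i$ equal $v$ on $E_{B_0^+}$, $u_i$ on $E_{B_1^+}$, and the identity elsewhere.

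Let $0<r'<\min(r_1,r/2)$. A state based outside $B_0^+$ is $r'$-protected from $K$ by every $m_i$. A state based in $B_0^+$ is $r'$-protected by $m_i$ whenever $i$ satisfies the conclusion of the proposition for that state. So $h$ states together exclude at most half of the moves.
\end{proof}

\subsection{The partition}

\begin{theorem}\label{th:PUC}
$(\ZF)$ If some inner $\aleph_1$-set is not small, then there is a partition of $\RR^3$ into unit circles.
\end{theorem}

\begin{proof}
Lemma \ref{lem:strong} holds in $L$, so Theorem \ref{th:general} gives a ranked solution $(s,\rho)$. Put $C_x=C(s(x))$. Then $x\in C_x$, and
\begin{equation}\label{eq:meet}
C_x\cap C_y\subseteq\{y\}\quad\text{whenever }x\neq y\text{ and }\rho(x)\leq\rho(y).
\end{equation}
In particular, the circles of distinct points of equal rank are disjoint. By recursion on the rank, call $y$ \emph{kept} if there is no kept $x$ with $\rho(x)<\rho(y)$ and $y\in C_x$. By \eqref{eq:meet}, the circles of kept points are pairwise disjoint. Every point is either kept or lies on the circle of a kept point. So these circles form a PUC.
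\end{proof}

\begin{corollary}\label{cor:models}
Let $V\models\ZFC+\CH$, and let $V[G]$ be obtained by adding any number of Cohen reals, or by a measure algebra. Then every transitive model $N$ of $\ZF$ with $V\subseteq N\subseteq V[G]$ has a PUC.
\end{corollary}

\begin{proof}
Let $A\in V$ be a set of ordinals coding an enumeration of $\RR^V$ in type $\omega_1^V$. Then $L[A]$ witnesses in $N$ that $\RR^V$ is an inner $\aleph_1$-set. In $V[G]$ this set is non-meager in the first case and non-null in the second \cite{BJ}. A sequence of closed null sets covering it in $N$ would also show that it is small in $V[G]$. So it is not small in $N$.
\end{proof}

\begin{remark}
The corollary applies to the Cohen--Halpern--L\'evy model. It also applies to $L(\RR)$ after adding $\aleph_1$ Cohen reals to $L$, which satisfies $\DC$. The latter model has no Vitali set. Indeed, suppose one were definable from ordinals and a real $a$. By homogeneity there would be an interval $I$ and a rational $q$ such that the set contains $c+q$ for every $c\in I$ that is Cohen over $L[a]$. But two such reals $c$ can differ by a nonzero rational. So this model has neither a Hamel basis nor a well-ordering of the reals, and the analogue of Theorem \ref{A} for Hamel bases is false.
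\end{remark}

\section{A coanalytic PUC}\label{sec:coan}

In this section we work in $\ZF+\DC$ and fix $a\subseteq\omega$. We return to the general setup, with all data, now including $Q$, coded in $L$.

\begin{theorem}\label{th:coan}
Suppose that $W=\RR\cap L[a]$ satisfies one of the hypotheses of Theorem \ref{th:general}, and that $Q$ carries messages in $L$. Then there is a ranked solution $(s,\rho)$ with the following property.

Let $R\subseteq E^2$ be Borel, and call $x$ a \emph{parent} of $y$ if $\rho(x)<\rho(y)$ and $R(s(x),s(y))$. Suppose that every $y$ has finitely many parents. Let $\chi\colon X\to\omega$ be such that $\chi(y)$ is a fixed Borel function of $s(y)$ and of the finite set $\{(s(x),\chi(x)) : x\text{ is a parent of }y\}$. Then $\{q(s(y)):\chi(y)=i\}$ is coanalytic for all $q\in Q$ and $i<\omega$.
\end{theorem}

\begin{proof}
Consider the complete consistent theories $z$ that contain $\ZF^-$ (set theory without Power Set), the statements $\dot a\subseteq\omega$ and $V=L[\dot a]$, and the true statements of the forms $n\in\dot a$ and $n\notin\dot a$. Such a theory has definable Skolem functions. So it has a model consisting of definable elements, which is obtained from $z$ in a Borel way. Call $z$ a \emph{label} if this model is well-founded. It then collapses to a set $M_z=L_\gamma[a]$, and we order labels by $\gamma$. The set of labels is coanalytic.

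The labels that belong to $M_z$ are exactly those below $z$, and $M_z$ recognizes them correctly. Every real of $L[a]$ lies in some $M_z$. Otherwise, the least counterexample would be definable in $L_{\omega_1^{L[a]}}[a]$, and so it would lie in $M_z$ for $z$ the theory of that structure.

Take the objects of Lemma \ref{lem:scheme} from $L$, as before. A label $z$ provides an enumeration of $M_z\cap[0,1)$, and hence a strategy $f_z$ that follows all these reals. Let $z(x)$ be the least label $z$ such that some real of $M_z$ serves $x$, and let $\rho(x)$ be the ordinal height of $M_{z(x)}$. Fix a Borel injection $\langle\cdot,\cdot\rangle\colon2^\omega\times X\to2^\omega$, and put
\[
s(x)=\Phi\bigl(x,f_{z(x)},\langle z(x),x\rangle\bigr).
\]
By Lemma \ref{lem:serve}(3), $(s,\rho)$ is a ranked solution.

From a label $z$ we can list all labels up to $z$, with their order and their strategies, in a Borel way. Therefore the set $X_z=\{y:z(y)\leq z\}$ is Borel uniformly in the label $z$. So are the restrictions to $X_z$ of $z(\cdot)$, of $s$, and of the parent relation. All parents of a point of $X_z$ lie in $X_z$. The statement ``$y$ has exactly $l$ parents'' is coanalytic in $(z,y)$. This is clear for $l=0$. For $l\geq1$ it says that there is exactly one $l$-element set of parents, and (D3) applies.

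Define coanalytic relations $D_n(z,y,i)$ by recursion. Let $D_0$ be empty. Let $D_{n+1}(z,y,i)$ say that for some $l$:
\begin{itemize}
\item $y$ has exactly $l$ parents, and
\item for all distinct parents $x_1,\dots,x_l$ of $y$ there are $i_1,\dots,i_l$ such that $D_n(z,x_m,i_m)$ holds for each $m$, and the rule defining $\chi$ returns $i$ on these data.
\end{itemize}
By induction, for a label $z$ and $y\in X_z$, the relation $D_n(z,y,i)$ holds if and only if $\chi(y)=i$ and every chain of parents starting at $y$ has fewer than $n$ steps. Ranks decrease along such chains, so by K\"onig's lemma every $y$ has such an $n$.

Finally, $p\in Y$ equals $q(s(y))$ for some $y$ with $\chi(y)=i$ if and only if $\dec(p)$ has the form $\langle z,y\rangle$, where
\[
z\text{ is a label},\quad z(y)=z,\quad p=q(\Phi(y,f_z,\langle z,y\rangle)),\quad\text{and}\quad\exists n\,D_n(z,y,i).
\]
Since $z$ and $y$ are Borel functions of $p$, this condition is coanalytic.
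\end{proof}

\begin{corollary}\label{cor:coan}
If $\RR\cap L[a]$ is not small, then there is a coanalytic PUC.
\end{corollary}

\begin{proof}
Let $Y$ be the space of unit circles with the Hausdorff metric, and let $Q$ consist of the map $e\mapsto C(e)$. Let $g(C)$ be the square of the third coordinate of a unit normal of $C$. As a function of the normal, $g$ is not constant on any open set. By compactness, for each $\delta$ there is $\tau>0$ such that, as any state is rotated about its base by angles at most $\delta/2$, the values of $g$ cover an interval of length $2\tau$. So for $i=0,1$ there is a $\delta$-move $c_i$ that brings $g$ into $\tau(2\ZZ+i)$. Since $g(C(e))$ is uniformly continuous in $e$, the set $Q$ carries messages.

Run the proof of Theorem \ref{th:PUC} with the ranked solution of Theorem \ref{th:coan}. The parents of $y$ are the points $x$ of smaller rank with $y\in C_x$. By \eqref{eq:meet} there is at most one. Let $\chi$ be the characteristic function of the set of kept points. Then the PUC $\{C_y:\chi(y)=1\}$ is coanalytic.
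\end{proof}

\section{Appendix}

\subsection{Application 2: Mazurkiewicz sets}

\begin{theorem}\label{th:maz}
$(\ZF)$ If some inner $\aleph_1$-set is non-meager, then there is a Mazurkiewicz set. If $\DC$ holds and $\RR\cap L[a]$ is non-meager for some real $a$, then there is a coanalytic one.
\end{theorem}

\begin{proof}
Let $X$ be the space of lines in the plane. A state is a line $\ell$, its base, together with an ordered pair of points on $\ell$. We use the maximum of a proper metric on $X$ and the Euclidean distances of the points. Let $s_0$ place the two points at distance $3$, so that they are distinct in any ranked solution. A triple of states with lines $\ell_0,\ell_1,\ell_2$ is a conflict if we can designate a point $p_i$ of each state so that one of the following holds:
\begin{enumerate}
\item[(a)] $\ell_1\neq\ell_0$ and $p_1\in\ell_0$;
\item[(b)] $\ell_1\neq\ell_2$, $p_0\notin\ell_1\cup\ell_2$, and $p_0,p_1,p_2$ are collinear.
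\end{enumerate}
For each type and each designation, the conflicts form a locally compact set. We cover it by countably many small compact sets $K$ and check the hypothesis of Lemma \ref{lem:crit}. Fix $e\in K_0$, with line $\ell_0$ and designated point $p_0$, and fix $\delta>0$. It suffices to find a move $m$ such that no tuple of $K$ is a limit of tuples in $\{e\}\times m[E]^2$.

For type (a), we may assume that throughout $K$ the first line lies in an open set $U$ and the second lies outside $\overline U$. In each state whose line is not in $U$, slide the designated point by at most $\delta$ to a position as far from $\ell_0$ as possible. The distance achieved is positive and depends continuously on the state. So it is bounded below on compact sets, and no limit as above exists.

For type (b), the three lines are distinct. So we may assume that throughout $K$ they lie in pairwise disjoint open sets $U,U_1,U_2$. Let $n$ be large. For $i=1,2$, in each state whose line is in $U_i$, slide the designated point by at most $\delta$ so that its direction from $p_0$ lies in
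\[
\tfrac{\pi}{2n}(2\ZZ+i),
\]
if this is possible. The states in position $i$ of the tuples $(e,e_1,e_2)\in K$ form a compact set, and their lines miss $p_0$. So for large $n$ the slide is possible throughout a neighborhood of this set. In a limit as above, the directions of $p_1$ and $p_2$ from $p_0$ would be different modulo $\pi$, which contradicts (b).

Theorem \ref{th:general} now gives a ranked solution, which assigns two points to each line. Call an assigned point \emph{foreign} on $\ell$ if it lies on $\ell$ and is assigned to another line. By (a), that line has smaller rank than $\ell$. In particular, no point is assigned to two lines.

There are at most two foreign points on $\ell$. Otherwise take three, $p_0,p_1,p_2$, assigned to lines $\ell_0,\ell_1,\ell_2$, with $\ell_0$ of least rank. Since $\ell_i\cap\ell=\{p_i\}$ for each $i$, this is a conflict of type (b).

By recursion on the rank, let $\ell$ keep the first $\chi(\ell)$ of its own points, where $2-\chi(\ell)$ is the number of kept foreign points on $\ell$. The kept points form a Mazurkiewicz set.

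For the second assertion, let $Q$ consist of the two maps that send a state to one of its points. The Lipschitz function $g(x,y)=\sin x+2\sin y$ is not constant on any segment. By periodicity and compactness, its oscillation on segments of length $\delta$ is bounded below. Sliding both points, we see as in Corollary \ref{cor:coan} that $Q$ carries messages. Now apply Theorem \ref{th:coan}, the parents of a line being the lines to which its foreign points are assigned.
\end{proof}

\subsection{Application 3: spheres}

\begin{theorem}\label{th:spheres}
$(\ZF)$ If some inner $\aleph_1$-set is non-meager, then for every $n\geq1$ there is a partition of $\RR^{2n+1}$ into unit $n$-spheres. If $\DC$ holds and $\RR\cap L[a]$ is non-meager for some real $a$, then there is a coanalytic one.
\end{theorem}

\begin{proof}
Fix $o\in S^n$. A state is a map $e\colon S^n\to\RR^{2n+1}$ that preserves Euclidean distances, and its base is $e(o)$. Define the metric, the conflicts and the compact sets $K$ as in Section \ref{sec:PUC}. The interval $[\eta,2\pi-\eta]$ is replaced by the complement $Z$ of an open cap about $o$.

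Fix $e\in K_0$, and let $\tilde e$ be a state with base $y$. The pairs $(p,p')\in\tilde e[Z]\times e[S^n]$ with $|p-y|=|p'-y|$ form a semialgebraic set of dimension at most $2n-1$. For each pair, the rotations about $y$ that take $p$ to $p'$ have codimension $2n$. So the rotations after which $\tilde e[Z]$ misses $e[S^n]$ are dense.

Let $U\supseteq B_0$ be open, with closure disjoint from $B_1$. Rotate each $\tilde e$ based outside $U$, by a rotation from a fixed small compact neighborhood of the identity, so as to maximize $\dist(\tilde e[Z],e[S^n])$. The maximum is positive and continuous in $\tilde e$. So Lemma \ref{lem:crit} shows that $K$ is removable.

Conclude as in Theorem \ref{th:PUC} and Corollary \ref{cor:coan}. For $g$, take the squared length of the projection of a fixed unit vector to the direction space of the affine hull of the sphere.
\end{proof}

\subsection{What is missing for a Borel PUC}\label{sub:borel}

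The inner model is needed only because Proposition \ref{prop:key} has exceptional indices. Consider the following version without exceptions, in which both circles are ignored near their bases.
\begin{itemize}
\item[$(\ast)$] For every closed ball $B\subseteq\RR^3$ and all $\delta,\eta>0$, there are $r>0$ and $\delta$-moves $v,u$ such that $|v(e)(\theta)-u(\tilde e)(\tilde\theta)|\geq r$ for all $e,\tilde e\in E_B$ and all $\theta,\tilde\theta\in[\eta,2\pi-\eta]$.
\end{itemize}
We do not know whether $(\ast)$ is true.

\begin{proposition}
If $(\ast)$ holds, then there is a Borel PUC.
\end{proposition}

\begin{proof}
Attach the state $s_0(x)$ to each $(x,i)\in\RR^3\times\{0,1\}$. List all triples consisting of a rational $\eta>0$ and two disjoint sets $B_0\times\{i_0\}$ and $B_1\times\{i_1\}$, where $B_0,B_1$ are closed rational balls. For each triple in turn, apply the moves $v$ and $u$ of $(\ast)$ to the states attached to the first and the second set respectively. Let the sizes decrease so fast that all earlier separations survive. In the limit we get circles $C_i(x)\ni x$, Borel in $x$, such that the sets $P_i(x)=C_i(x)\setminus\{x\}$ are pairwise disjoint.

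We finish by a Schr\"oder--Bernstein argument. By (D1), the set $A=\bigcup_xP_0(x)$ is Borel. Put $C_x=C_1(x)$ if $x\in A$, and $C_x=C_0(x)$ otherwise. Call $x$ the parent of $y$ if $y\in C_x\setminus\{x\}$. This defines a Borel partial function, which maps $A$ into its complement and the complement into $A$.

Keep $y$ if its chain of parents ends after an even number of steps, or if the chain is infinite and $y\notin A$. Then $y$ is kept if and only if it has no kept parent. So the circles of kept points form a PUC, which is Borel by (D1).
\end{proof}

\end{document}
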